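\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rnp}{\mathbb R^{n+1}_+}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathscr E}
\newcommand{\V}{\mathscr V}
\newcommand{\PP}{\mathscr P}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[A short proof of the structure theorem]{A short proof of the structure theorem for the singular set in the degenerate parabolic thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

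\begin{abstract}
We give a short, self-contained proof of the theorem of Banerjee, Danielli, Garofalo and Petrosyan on the singular set in the parabolic thin obstacle problem with weight $|y|^a$, $a\in(-1,1)$. In self-similar variables, two test functions show that the solution is close to a polynomial at some small scale, and an energy inequality keeps it there at all smaller scales. The proof uses no frequency formula, no second derivative estimates and no compactness theorem for rescalings. Whitney's extension theorem is needed only in its classical $C^1$ form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

In a thin obstacle problem the coincidence set may have density zero at a free boundary point. Such points are called \emph{singular}, and a basic task of the theory is to place them on smooth manifolds. This paper is concerned with that task for the degenerate parabolic problem
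\begin{equation}\label{pb}
\begin{cases}
y^a\p_tU=\operatorname{div}_X(y^a\nabla_XU)&\text{in }\mathbb Q_1^+,\\
\min\{U(x,0,t)-\psi(x,t),\,-\p_y^aU(x,0,t)\}=0&\text{on }Q_1,
\end{cases}
\end{equation}
where $a\in(-1,1)$ and $\psi$ is a given obstacle. The notation is explained in Section~\ref{S:prelim}. When $a=0$ this is the parabolic Signorini problem. In general, the extension procedure of \cite{NS,ST} makes it the local form of the obstacle problem for $(\p_t-\Delta_x)^s$, with $a=1-2s$; see \cite{ACM}.

Suppose that $\psi\in H^{\ell,\ell/2}$ with $\ell\ge4$. Banerjee, Danielli, Garofalo and Petrosyan proved in \cite[Theorem~11.2]{BDGP} that every free boundary point of frequency $2m<\ell$ is singular, and that these points are covered by countably many space-like $C^{1,0}$ and time-like $C^1$ manifolds, with dimensions determined by the blowups. The stationary results are due to \cite{GP,GRO}, and the parabolic case $a=0$ to \cite{DGPT}. The proof in \cite{BDGP} starts with a truncated Almgren--Poon formula. Blowups are then constructed from Gaussian $W^{2,2}$ estimates, an $L^\infty$--$L^2$ estimate, a log-Sobolev inequality and the regularity theory of \cite{BDGP2}. They are classified by Liouville theorems, and shown to be unique by formulas of Weiss and Monneau type. The last step is a parabolic Whitney extension of order $2m$.

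Our objective is a proof of the same theorem (Theorem~\ref{T:main} below) which keeps from this list only the Weiss and Monneau identities, each derived in a few lines. In self-similar variables the solution becomes a curve $w(\tau)$ in a Gaussian $L^2$ space, with $\tau\to\infty$ corresponding to small scales. The candidate blowups form a cone $\PP_\kappa^+$ in a finite dimensional space $\PP_\kappa$, where $\kappa=2m$. Ignoring the errors caused by the obstacle, the argument runs as follows.
\begin{itemize}
\item[a)] The distance from $w$ to any $q\in\PP_\kappa^+$ cannot grow by more than a fixed factor (Theorem~\ref{T:stab}).
\item[b)] At each fixed $\tau$ one has $\operatorname{dist}(w,\PP_\kappa)^2\le C\|w'\|\,\|w\|$ (Lemma~\ref{L:liouville}).
\item[c)] The ratio $\|w'\|/\|w\|$ takes arbitrarily small values, for otherwise $w$ would decay exponentially (Theorem~\ref{T:blowup}).
\end{itemize}
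At a time given by c), the solution is close to the cone \emph{relative to its own size}, by b), and it stays close by a). This gives at once the existence, the polynomial form, the uniqueness and the nondegeneracy of the blowup. Continuous dependence on the point follows from a). Finally, we replace the time axis by a snowflake curve, which reduces the construction of the manifolds to Whitney's $C^1$ theorem. The argument needs only $\ell>2m$, and only part of the regularity of $U$ assumed in \cite{BDGP}.

Several of the ingredients have earlier sources. The closest work is that of Shi \cite{Sh}, who for $a=0$ viewed the problem in self-similar variables as a constrained gradient flow, and used the vanishing order in place of the frequency. Assuming Gaussian $W^{2,2}$ bounds and closeness to the cone at one scale, she obtained convergence to the blowup from an epiperimetric inequality. Related ideas appear in \cite{CSV,CSV2}, and for odd frequencies in \cite{CCT}. Arya and Shi \cite{AS} recently proved the structure theorem for $a=0$ and variable coefficients. They use Carleman estimates, Gaussian $W^{2,2}$ estimates and compactness, together with the observation that the Signorini condition lets the neutral Hermite modes control the lower ones. Lemma~\ref{L:liouville} rests on the same mechanism. Its first test function, a polynomial that is positive on the thin space, goes back to Monneau \cite{Mon2}; see also \cite{GP}, \cite[Lemma~9.3]{BDGP} and \cite{SY}. The identities in Section~\ref{S:WM} are versions, at a single time level, of the formulas in \cite{GP,DGPT,BDGP,Sh}, which descend from \cite{We,Mon}. The proof of the first is the usual chain rule for convex functionals \cite{Br}. Deducing convergence from a) and one cluster point is Opial's argument \cite{Op}. The snowflake curve is Assouad's \cite{As}, and it was used in \cite{Ha} to construct examples of Whitney type. What we add is the fixed-time estimate b), its combination with a) and c), and the reduction of the last step to first order.

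The paper is organized as follows. Section~\ref{S:prelim} fixes the notation and lists the elementary facts that we use. In Section~\ref{S:classes} we subtract the obstacle, define the vanishing order and pass to self-similar variables. Section~\ref{S:WM} contains a), and Section~\ref{S:blowups} contains b) and c). In Section~\ref{S:singular} we show that points of order $2m$ are singular, and find the directions along which they can accumulate. The structure theorem is stated and proved in Section~\ref{S:structure}. An appendix supplies the proofs of the two lemmas in Section~\ref{S:prelim}.

\section{Notations and Preliminaries}\label{S:prelim}

We write $X=(x,y)\in\Rnp=\R^n\times(0,\infty)$, and $z=(x,t)$ for points of the thin space-time $\R^n\times\R$. The parabolic norms are $|z|=(|x|^2+|t|)^{1/2}$ and $|(X,t)|=(|X|^2+|t|)^{1/2}$. Degrees and homogeneity are parabolic as well, so that $t$ has degree two. With $B_r\subset\R^n$ and $\mathbb B_r\subset\R^{n+1}$ the balls about the origin, we let
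\[
Q_r=B_r\times(-r^2,0],\qquad Q_r(z)=z+Q_r,\qquad \mathbb Q_1^+=(\mathbb B_1\cap\Rnp)\times(-1,0].
\]
We also let $\p_y^a=\lim_{y\to0^+}y^a\p_y$ and $\Delta_a=\Delta_x+\p_y^2+\frac ay\p_y$. Solutions of $\p_tv=\Delta_av$ are called \emph{$a$-caloric}. They are smooth in $\{y>0\}$.

Throughout the paper $m\ge1$ is an integer, and
\[
\kappa=2m<\ell,\qquad \delta=\ell-\kappa>0.
\]
The obstacle belongs to the parabolic H\"older space $H^{\ell,\ell/2}(Q_1)$, and $U$ is a solution of \eqref{pb} such that
\begin{equation}\label{reg}
U,\ \nabla_xU,\ y^aU_y\ \text{ are bounded and continuous up to }\{y=0\},\qquad U_t\in L^\infty(\mathbb Q_1^+).
\end{equation}
These conditions follow from the standing hypotheses of \cite[Section~2]{BDGP}.

A polynomial $q(x,t)$ has exactly one extension to an $a$-caloric polynomial that is even in $y$. Indeed, comparing powers of $y$ in the equation gives
\begin{equation}\label{ext}
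\tilde q=\sum_{j\ge0}c_j\,y^{2j}(\p_t-\Delta_x)^jq,\qquad c_0=1,\quad c_j=\frac{c_{j-1}}{2j(2j-1+a)}.
\end{equation}
The extension preserves homogeneity. Let $\PP_j$ be the space of $j$-homogeneous $a$-caloric polynomials that are even in $y$. We identify $p\in\PP_j$ with its slice $p(\cdot,-1)$, which determines it. We denote by $\PP_\kappa^+$ the cone of those $p\in\PP_\kappa$ for which $p(x,0,-1)\ge0$ on $\R^n$.

The backward heat kernel and the associated measure on $\Rnp$ are
\[
\overline{\mathscr G}_a(X,t)=c_{n,a}|t|^{-\frac{n+a+1}2}e^{\frac{|X|^2}{4t}}\quad(t<0),\qquad d\mu=\overline{\mathscr G}_a(X,-1)\,y^a\,dX,
\]
where $c_{n,a}$ is chosen so that $\mu$ has mass one. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the norm of $L^2(\mu)$, and we set
\[
\E(u,v)=2\int\nabla u\cdot\nabla v\,d\mu-\kappa\langle u,v\rangle,\qquad
\|u\|_1^2=2\int|\nabla u|^2d\mu+\|u\|^2.
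\]
Thus $\|u\|_1^2=\E(u,u)+(\kappa+1)\|u\|^2$. Let $\V$ be the normed space of all $u\in C(\overline{\Rnp})\cap C^1(\Rnp)$ with $\|u\|_1<\infty$. The following lemma collects the standard facts on Hermite--Laguerre expansions and traces that we need.

\begin{lemma}\label{L:spec}
\textup{(i)} The spaces $\PP_j$, $j\ge0$, are mutually orthogonal and span a dense subspace of $L^2(\mu)$. For $p\in\PP_j$ and $\phi\in\V$ one has $\E(p,\phi)=(j-\kappa)\langle p,\phi\rangle$.

\textup{(ii)} Write $u\in\V$ as $u_-+u_0+u_+$, where $u_-$ and $u_0$ are its orthogonal projections onto $\bigoplus_{j<\kappa}\PP_j$ and $\PP_\kappa$. Then $\|u-u_0\|_1^2\le(\kappa+2)\,\E(u,u_+-u_-)$.

\textup{(iii)} For $u\in\V$ and $R>0$ one has $\|u(\cdot,0)\|_{L^2(B_R)}\le C(n,a,R)\|u\|_1$.
\end{lemma}

The last two statements are used only in Section~\ref{S:structure}. The first is a special case of the classical $C^1$ extension theorem.

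\begin{thrm}[Whitney \cite{Wh}]\label{T:whitney}
Let $E\subset\R^N$ be compact and let $B:E\to\R^{k\times N}$ be continuous. Suppose that $B(v)(\hat v-v)=o(|\hat v-v|)$ uniformly for $v,\hat v\in E$, in the Euclidean norm. Then there is $G\in C^1(\R^N;\R^k)$ with $G=0$ and $DG=B$ on $E$.
\end{thrm}

\begin{lemma}[Snowflake curve]\label{L:snow}
There is a continuous map $\gamma:\R\to\R^{12}$ such that $|\gamma(t)-\gamma(s)|\ge\frac12|t-s|^{1/2}$ whenever $|t-s|\le1$.
\end{lemma}

\section{Vanishing order and self-similar variables}\label{S:classes}

We begin by subtracting the obstacle in the manner of \cite{DGPT,BDGP}. Fix $\rho\in(0,1/2)$ and let $K=\overline B_{1-2\rho}\times[-1+2\rho^2,0]$. For any given point of $Q_1$, the set $K$ is a relative neighborhood of it when $\rho$ is small. Choose $\zeta\in C_0^\infty(\mathbb B_\rho)$ nonnegative, even in $y$, and equal to $1$ near the origin. For $z=(x_0,t_0)\in K$ let $\psi_z=\psi(z+\cdot)$, and let $q_z$ be the Taylor polynomial of $\psi_z$ at the origin, of degree equal to the largest integer less than $\ell$. Its coefficients depend continuously on $z$. For $-\rho^2\le t\le0$ we define
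\[
V_z=\zeta R_z,\qquad R_z(X,t)=U(x_0+x,y,t_0+t)-\tilde q_z(X,t)-(\psi_z-q_z)(x,t).
\]
On $\{y=0\}$ the functions $V_z$ and $\p_y^aV_z$ are $\zeta$ times the translates of $U-\psi$ and $\p_y^aU$. Hence $\min\{V_z,-\p_y^aV_z\}=0$ there. In $\{y>0\}$ we have
\[
(\p_t-\Delta_a)V_z=F_z:=-\zeta(\p_t-\Delta_x)(\psi_z-q_z)-2\nabla\zeta\cdot\nabla R_z-R_z\Delta_a\zeta.
\]
The last two terms vanish for small $|X|$. They are bounded, by \eqref{reg} and because $\zeta_y=O(y)$. Taylor's theorem applies to the first term, and so, uniformly for $z\in K$,
\begin{equation}\label{F}
|F_z(X,t)|\le C|(X,t)|^{\ell-2}.
\end{equation}

\begin{dfn}[Vanishing order]\label{D:ord}
With
\[
H(V,r)=\frac1{r^2}\int_{-r^2}^0\int_{\Rnp}V^2\,\overline{\mathscr G}_a\,y^a\,dX\,dt,
\]
we let $\ord(z)$ be the supremum of all $\beta$ such that $H(V_z,r)=O(r^{2\beta})$ as $r\to0^+$. We put
\[
\Gamma_\kappa(U)=\{z\in Q_1\mid\ord(z)=\kappa\}.
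\]
\end{dfn}

The order does not depend on $\rho$ or $\zeta$. Indeed, changing them alters $V_z$ by a bounded function which vanishes for small $|X|$, and for such a function $H$ decays faster than every power of $r$.

\begin{rmrk}\label{R:freq}
The set $\Gamma_\kappa(U)$ is the set $\Gamma_\kappa^{(\ell)}(U)$ of \cite{BDGP}. To see this, let $\sigma\in(0,1)$ and $\beta=\ell-1+\sigma$. The truncated frequency $\Phi_{\ell,\sigma}(V_z,0^+)$ of that paper is the limit, as $r\to0^+$, of $\frac r2\frac d{dr}\log\max\{H(V_z,r),r^{2\beta}\}$. Integration in $r$ shows that this limit equals
\[
\lim_{r\to0^+}\frac{\log\max\{H(V_z,r),r^{2\beta}\}}{2\log r}=\min\{\ord(z),\beta\}.
\]
Lowering $\ell$ to $\ell'$ changes $V_z$ by $O(|(X,t)|^{\ell'})$, so the same formula holds with $\beta=\ell'-1+\sigma$. The frequency at $z$ is defined as the supremum of these numbers, and is therefore $\min\{\ord(z),\ell\}$. In \cite{BDGP} the point $z$ is also required to lie on the extended free boundary $\Gamma_*(U)=\p\{U=\psi,\ \p_y^aU=0\}$. By Proposition~\ref{P:sing} below, this is automatic when $\ord(z)=\kappa$.
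\end{rmrk}

For $\tau\ge\tau_0=\log(1/\rho)$ we now set
\[
w_z(\tau)(X)=r^{-\kappa}V_z(rX,-r^2),\qquad f_z(\tau)(X)=2r^{2-\kappa}F_z(rX,-r^2),\qquad r=e^{-\tau}.
\]
A prime denotes the derivative in $\tau$, and the index $z$ is dropped when the point is fixed. From now on, constants $C$ and $M$ are independent of $z\in K$ and of $\tau$, unless they arise inside an argument by contradiction.

\begin{lemma}\label{L:flow}
The map $(z,\tau)\mapsto w_z(\tau)$ is continuous from $K\times[\tau_0,\infty)$ to $\V$. As curves in $L^2(\mu)$, $w$ is $C^1$ and $f$ is continuous, with $\|f(\tau)\|\le Me^{-\delta\tau}$. For every $\tau$ there is a finite, compactly supported measure $\nu_\tau\ge0$ on $\{y=0\}$ such that
\begin{gather}
\E(w,\phi)=\langle f-w',\phi\rangle+\nu_\tau(\phi)\quad\text{for all }\phi\in\V,\label{weak}\\
w(\tau)\ge0\ \text{ on }\{y=0\},\qquad \nu_\tau(w(\tau))=0.\label{compl}
\end{gather}
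\end{lemma}

\begin{proof}
The chain rule gives $w'=\kappa w-X\cdot\nabla w+2r^{2-\kappa}(\p_tV_z)(rX,-r^2)$. When $\tau$ stays bounded, the supports stay bounded. By \eqref{reg} and \eqref{F}, so do the functions $w$, $\nabla_xw$, $y^aw_y$, $w'$ and $f$. For fixed $X\in\Rnp$ all of them are continuous in $(z,\tau)$. Since $y^a$ and $y^{-a}$ are locally integrable, the continuity and differentiability statements follow by dominated convergence. The bound on $f$ follows from \eqref{F}.

Let $A=-2\Delta_a+X\cdot\nabla$, so that $Au=-2\varrho^{-1}\operatorname{div}(\varrho\nabla u)$, where $\varrho$ is the density of $\mu$. The equation for $V_z$ becomes $(A-\kappa)w=f-w'$. We multiply by $\phi\varrho$, integrate by parts in $\{y>\ve\}$, and let $\ve\to0$. This gives \eqref{weak} with $d\nu_\tau=-2c_{n,a}\,\p_y^aw\,e^{-|x|^2/4}dx$. The sign of $\nu_\tau$ and \eqref{compl} restate the Signorini condition.
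\end{proof}

A change of variables gives, for $r=e^{-T}$,
\begin{equation}\label{H}
r^{-2\kappa}H(V_z,r)=2\int_0^\infty e^{-(2\kappa+2)s}\|w_z(T+s)\|^2\,ds.
\end{equation}
If $z\in\Gamma_\kappa(U)$, it follows that $\int_T^{T+1}\|w\|^2\,d\tau=O(e^{\lambda T})$ for every $\lambda>0$. Hence
\begin{equation}\label{upper}
\int_{\tau_0}^\infty e^{-2\lambda\tau}\|w(\tau)\|^2\,d\tau<\infty\quad\text{for every }\lambda>0.
\end{equation}

\section{Weiss and Monneau type estimates}\label{S:WM}

In this section we show that the solution cannot move far from a polynomial in $\PP_\kappa^+$ once it has come close to it. Fix $z\in K$ and set $C_0=(M^2+1)/(2\delta)$. We introduce the Weiss energy, a corrected energy, and a dissipation:
\[
W=\E(w,w),\qquad \widetilde W=W+C_0e^{-2\delta\tau},\qquad D=\|w'\|^2+e^{-2\delta\tau}.
\]
Taking $\phi=w$ in \eqref{weak} we find
\begin{equation}\label{Wid}
W=\langle f-w',w\rangle.
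\end{equation}

\begin{lemma}[Weiss type monotonicity]\label{L:weiss}
The function $W$ is $C^1$, and $\widetilde W'\le-D$.
\end{lemma}

\begin{proof}
Let $g=f-w'$ and $h=w(s)-w(\tau)$. By \eqref{compl} we have $\nu_\tau(h)\ge0$, and so \eqref{weak} gives
\[
W(s)-W(\tau)=2\E(w(\tau),h)+\E(h,h)\ge2\langle g(\tau),h\rangle-\kappa\|h\|^2.
\]
Exchanging $s$ and $\tau$, we get $W(s)-W(\tau)\le2\langle g(s),h\rangle+\kappa\|h\|^2$. We divide by $s-\tau$ and let $s\to\tau$. The result is
\[
W'=2\langle f-w',w'\rangle\le\|f\|^2-\|w'\|^2,
\]
and the lemma follows from the choice of $C_0$.
\end{proof}

\begin{lemma}\label{L:pos}
If $z\in\Gamma_\kappa(U)$, then $\widetilde W\ge0$ on $[\tau_0,\infty)$.
\end{lemma}

\begin{proof}
For $0<\lambda<1$ the function $w^\lambda=e^{-\lambda\tau}w$ satisfies \eqref{weak} and \eqref{compl}, with $\kappa$, $f$, $\nu_\tau$ replaced by $\kappa-\lambda$, $e^{-\lambda\tau}f$, $e^{-\lambda\tau}\nu_\tau$. Its energy is $W^\lambda=e^{-2\lambda\tau}(W+\lambda\|w\|^2)$. The proof of Lemma~\ref{L:weiss} applies unchanged, and shows that $W^\lambda+C_0e^{-2\delta\tau}$ is nonincreasing.

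Suppose that $\widetilde W(T)<0$. Then $W^\lambda(T)+C_0e^{-2\delta T}=-c<0$ for some small $\lambda$, and hence $W^\lambda\le-c$ on $[T,\infty)$. By \eqref{Wid} for $w^\lambda$, on that interval
\[
\frac12\frac d{d\tau}\|w^\lambda\|^2\ge c-\|f\|\,\|w^\lambda\|.
\]
The last term is integrable, by \eqref{upper}. Therefore $\|w^\lambda\|\to\infty$, which contradicts \eqref{upper}.
\end{proof}

\begin{thrm}[Monneau type stability]\label{T:stab}
There is a constant $C$ such that, for all $z\in\Gamma_\kappa(U)\cap K$, $q\in\PP_\kappa^+$ and $T\ge\tau_0$,
\begin{equation}\label{stab}
\sup_{\tau\ge T}\|w_z(\tau)-q\|_1\le C\big(\|w_z(T)-q\|_1+e^{-\delta T}\big).
\end{equation}
\end{thrm}

\begin{proof}
Recall that $\E(q,\cdot)=0$. Taking $\phi=w-q$ in \eqref{weak}, and using $\nu_\tau(q)\ge0$ and Lemma~\ref{L:pos}, we obtain
\[
\frac12\frac d{d\tau}\|w-q\|^2=\langle f,w-q\rangle-W-\nu_\tau(q)\le Me^{-\delta\tau}\|w-q\|+C_0e^{-2\delta\tau}.
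\]
The maximum $S$ of $\|w-q\|$ on any interval $[T,T']$ thus satisfies
\[
S^2\le\|w(T)-q\|^2+Ce^{-\delta T}S+Ce^{-2\delta T},
\]
so that $S\le C(\|w(T)-q\|+e^{-\delta T})$. To include the gradient, we note that
\[
\|w-q\|_1^2=W+(\kappa+1)\|w-q\|^2,
\]
and that $W(\tau)\le\widetilde W(T)\le\|w(T)-q\|_1^2+C_0e^{-2\delta T}$ for $\tau\ge T$, by Lemma~\ref{L:weiss}.
\end{proof}

\section{Existence and uniqueness of blowups}\label{S:blowups}

The next lemma replaces both the compactness of the rescalings and the classification of their limits. It is here that we use the evenness of $\kappa$. As in Lemma~\ref{L:spec}, $w_0$ denotes the projection of $w$ onto $\PP_\kappa$.

\begin{lemma}[Quantitative Liouville estimate]\label{L:liouville}
At every $\tau\ge\tau_0$ one has
\[
\|w-w_0\|_1^2\le C\|f-w'\|\,\|w\|.
\]
\end{lemma}

\begin{proof}
Let $g=f-w'$, and let $P\in\PP_\kappa$ be the extension \eqref{ext} of $(|x|^2-t)^m$. Its slice equals $(1+|x|^2)^m$ on $\{y=0\}$. Since $\E(w,P)=0$, the choice $\phi=P$ in \eqref{weak} gives
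\[
\nu_\tau(P)=-\langle g,P\rangle\le C\|g\|.
\]
Every $q$ in the finite dimensional space $\bigoplus_{j\le\kappa}\PP_j$ is a polynomial of degree at most $2m$, and so $|q|\le C\|q\|P$ on $\{y=0\}$. As $\nu_\tau\ge0$, it follows that
\begin{equation}\label{nu}
|\nu_\tau(q)|\le C\|g\|\,\|q\|.
\end{equation}
Now take $\phi=w_+-w_-=w-(w_0+2w_-)$. By Lemma~\ref{L:spec}(ii), the identity $\nu_\tau(w)=0$ and \eqref{nu},
\[
\frac{\|w-w_0\|_1^2}{\kappa+2}\le\E(w,\phi)=\langle g,\phi\rangle-\nu_\tau(w_0+2w_-)\le C\|g\|\,\|w\|.\qedhere
\]
\end{proof}

\begin{thrm}[Existence and uniqueness of blowups]\label{T:blowup}
For every $z\in\Gamma_\kappa(U)\cap K$ there is a nonzero $p_z\in\PP_\kappa^+$ such that $\|w_z(\tau)-p_z\|_1\to0$ as $\tau\to\infty$.
\end{thrm}

\begin{proof}
\emph{Step 1:} We claim that the continuous function $\|w\|^2/D$ is unbounded. Suppose instead that $\|w\|^2\le CD$. Since $\|f-w'\|\le(M+1)D^{1/2}$, identity \eqref{Wid} and Lemmas~\ref{L:weiss} and~\ref{L:pos} give
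\[
0\le\widetilde W\le CD\le-C\widetilde W'.
\]
Hence $\widetilde W(T)\le Ce^{-cT}$ for some $c>0$, and
\[
\int_T^\infty\|w\|^2\,d\tau\le C\int_T^\infty D\,d\tau\le C\widetilde W(T)\le Ce^{-cT}.
\]
By \eqref{H} this yields $\ord(z)\ge\kappa+c/2$, a contradiction.

\medskip
\emph{Step 2:} By Step 1 there are $\tau_j\to\infty$ such that $N_j=\|w(\tau_j)\|$ is positive and $D(\tau_j)^{1/2}=o(N_j)$. In particular $e^{-\delta\tau_j}=o(N_j)$, and Lemma~\ref{L:liouville} gives
\[
\|w(\tau_j)-w_0(\tau_j)\|_1=o(N_j).
\]
The space $\PP_\kappa$ is finite dimensional. Along a subsequence, therefore, $w(\tau_j)/N_j$ converges in $\V$ to some $q\in\PP_\kappa$ with $\|q\|=1$. By \eqref{compl} and Lemma~\ref{L:spec}(iii) we have $q\in\PP_\kappa^+$. Theorem~\ref{T:stab}, applied to the polynomial $N_jq$ at time $\tau_j$, now gives
\begin{equation}\label{trap}
\sup_{\tau\ge\tau_j}\|w(\tau)-N_jq\|_1\le\ve_jN_j,\qquad\text{where }\ve_j\to0.
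\end{equation}
Fix $i$ with $\ve_i\le1/2$. For large $j$ we have $|N_j-N_i|\le\|w(\tau_j)-N_iq\|\le N_i/2$. A subsequence of $N_j$ thus has a limit $N\in(0,\infty)$, and \eqref{trap} shows that $w(\tau)\to Nq$ in $\V$ as $\tau\to\infty$.
\end{proof}

By \eqref{H}, applied to $V_z-p_z$, we have $H(V_z-p_z,r)=o(r^{2\kappa})$. Thus $p_z$ is independent of $\rho$ and $\zeta$, and it is the limit of the homogeneous rescalings $r^{-\kappa}V_z(rX,r^2t)$. The Almgren rescalings used in \cite{BDGP} converge to the positive multiple $p_z/H(p_z,1)^{1/2}$.

We next let the point vary. For $z=(x_0,t_0)\in\Gamma_\kappa(U)$ we write
\[
\bar p_z(x,t)=p_z(x,0,t),\qquad u_{z,r}(x,t)=r^{-\kappa}\big[U(x_0+rx,0,t_0+r^2t)-\psi(x_0+rx,t_0+r^2t)\big].
\]
The polynomial $\bar p_z$ is not identically zero, by the uniqueness of the extension \eqref{ext}.

\begin{prop}[Continuous dependence]\label{P:cont}
Let $z_*\in\Gamma_\kappa(U)$. Then:
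\begin{itemize}
\item[(i)] $p_z\to p_{z_*}$ as $z\to z_*$ in $\Gamma_\kappa(U)$;
\item[(ii)] $u_{z,r}\to\bar p_{z_*}$ in $L^2_{\rm loc}(\R^n\times(-\infty,0))$ as $(z,r)\to(z_*,0)$ with $z\in\Gamma_\kappa(U)$;
\item[(iii)] $z_*$ has a compact neighborhood $\mathscr N$ in $Q_1$ such that $\Gamma_\kappa(U)\cap\mathscr N$ is compact.
\end{itemize}
\end{prop}

\begin{proof}
Choose $K$ to be a neighborhood of $z_*$. Given $\ve>0$, take $T$ so large that $\|w_{z_*}(T)-p_{z_*}\|_1+e^{-\delta T}<\ve$. By Lemma~\ref{L:flow}, this inequality still holds with $w_z(T)$ in place of $w_{z_*}(T)$, for all $z$ in a compact neighborhood $\mathscr N\subset K$ of $z_*$. Theorem~\ref{T:stab} gives
\begin{equation}\label{unif}
\|w_z(\tau)-p_{z_*}\|_1\le C\ve\quad\text{for }z\in\Gamma_\kappa(U)\cap\mathscr N,\ \tau\ge T.
\end{equation}
Letting $\tau\to\infty$ proves (i). For $s>0$, $e^{-\tau}=rs\le\rho$ and $r|x|$ small, we have
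\[
(u_{z,r}-\bar p_{z_*})(x,-s^2)=s^\kappa\,(w_z(\tau)-p_{z_*})(x/s,0).
\]
Hence (ii) follows from \eqref{unif} and Lemma~\ref{L:spec}(iii).

Finally, choose $\ve$ so that $C\ve\le\|p_{z_*}\|/2$. By continuity, \eqref{unif} holds at every point $z$ in the closure of $\Gamma_\kappa(U)\cap\mathscr N$. At such a point $\|w_z(\tau)\|$ lies between two positive constants for $\tau\ge T$, and so $\ord(z)=\kappa$ by \eqref{H}. This proves (iii).
\end{proof}

\section{Singular points}\label{S:singular}

Let $\Lambda(U)=\{(x,t)\in Q_1\mid U(x,0,t)=\psi(x,t)\}$ be the coincidence set, and let $\Gamma_*(U)$ be as in Remark~\ref{R:freq}, the boundary being taken in $Q_1$.

\begin{dfn}[Singular points]
A point $z\in\Gamma_*(U)$ is \emph{singular} if
\[
\lim_{r\to0^+}\frac{|\Lambda(U)\cap Q_r(z)|}{|Q_r|}=0.
\]
The set of singular points in $\Gamma_\kappa(U)$ is denoted by $\Sigma_\kappa(U)$.
\end{dfn}

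\begin{prop}\label{P:sing}
Every $z\in\Gamma_\kappa(U)$ belongs to $\Gamma_*(U)$ and is singular.
\end{prop}

\begin{proof}
By Proposition~\ref{P:cont}(ii), $u_{z,r}\to\bar p_z$ in measure on $Q_1$. A nonzero polynomial vanishes only on a null set, so $|\{u_{z,r}=0\}\cap Q_1|\to0$. This is the density condition.

In particular, $z$ is a limit of points where $U>\psi$. At those points $\p_y^aU=0$, and by continuity the same holds at $z$. Moreover $z\in\Lambda(U)$, since $H(V_z,r)\to V_z(0,0)^2$ and $\ord(z)>0$. Hence $z\in\Gamma_*(U)$.
\end{proof}

The next lemma is the only compatibility condition between nearby blowups that we need.

\begin{lemma}[Directions of accumulation]\label{L:dir}
Let $z_j=(x_j,t_j)$ and $\hat z_j=(\hat x_j,\hat t_j)$ be points of $\Gamma_\kappa(U)$, both converging to $z_*\in\Gamma_\kappa(U)$. Suppose that $r_j=|\hat z_j-z_j|>0$ and that
\[
(\xi_j,\theta_j):=\Big(\frac{\hat x_j-x_j}{r_j},\frac{\hat t_j-t_j}{r_j^2}\Big)\longrightarrow(\xi,\theta).
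\]
Then $\xi\cdot\nabla_x\bar p_{z_*}\equiv0$ and $\theta\,\p_t\bar p_{z_*}\equiv0$.
\end{lemma}

\begin{proof}
We have $u_{\hat z_j,r_j}(x,t)=u_{z_j,r_j}(x+\xi_j,t+\theta_j)$, with $|\xi_j|,|\theta_j|\le1$. By Proposition~\ref{P:cont}(ii) we may pass to the limit in $L^2(B_1\times(-3,-2))$. This gives the identity of polynomials
\[
\bar p_{z_*}(x,t)=\bar p_{z_*}(x+\xi,t+\theta).
\]
The terms of degree $\kappa-1$ show that $\xi\cdot\nabla_x\bar p_{z_*}\equiv0$. We may therefore drop $\xi$ from the identity, and the terms of degree $\kappa-2$ then show that $\theta\,\p_t\bar p_{z_*}\equiv0$.
\end{proof}

\section{Structure of the singular set}\label{S:structure}

Let $z\in\Sigma_\kappa(U)$. When $|\alpha|+2j=\kappa-1$, the vector $\nabla_x\p_x^\alpha\p_t^jp_z$ is constant. Let $L_z\subset\R^n$ be the orthogonal complement of all these vectors. The polynomial $\xi\cdot\nabla_x\bar p_z$ is homogeneous of degree $\kappa-1$, so equivalently
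\[
L_z=\{\xi\in\R^n\mid\xi\cdot\nabla_x\bar p_z\equiv0\}.
\]
The \emph{spatial dimension} at $z$ is $\dim L_z$, and we let $\Sigma_\kappa^d(U)=\{z\in\Sigma_\kappa(U)\mid\dim L_z=d\}$. This stratification and the next definition are those of \cite{DGPT,BDGP}.

\begin{dfn}
Let $0\le d\le n-1$. A $(d+1)$-dimensional manifold in $\R^n\times\R$ is \emph{space-like of class $C^{1,0}$} if locally, in suitably rotated coordinates $x=(x',x'')\in\R^d\times\R^{n-d}$, it is a graph $x''=g(x',t)$ with $g$ and $\nabla_{x'}g$ continuous. An $n$-dimensional manifold is \emph{time-like of class $C^1$} if it is locally a graph $t=g(x)$ with $g\in C^1$.
\end{dfn}

\begin{thrm}[Structure of the singular set]\label{T:main}
Let $U$ solve \eqref{pb} and satisfy \eqref{reg}, let $\psi\in H^{\ell,\ell/2}(Q_1)$, and let $\kappa=2m<\ell$ with $m\ge1$. Then $\Gamma_\kappa(U)=\Sigma_\kappa(U)$. For $0\le d\le n-1$, countably many $(d+1)$-dimensional space-like $C^{1,0}$ manifolds cover $\Sigma_\kappa^d(U)$. Countably many $n$-dimensional time-like $C^1$ manifolds cover $\Sigma_\kappa^n(U)$.
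\end{thrm}

\begin{proof}
The first assertion is Proposition~\ref{P:sing}. For the others, fix $z_*\in\Sigma_\kappa^d(U)$. By Lindel\"of's theorem it suffices to show that, near $z_*$, the set $\Sigma_\kappa(U)$ lies in a single manifold of the required kind. Let $E=\Sigma_\kappa(U)\cap\mathscr N$ be the compact set from Proposition~\ref{P:cont}(iii). Below, $z=(x,t)$ and $\hat z=(\hat x,\hat t)$ range over $E$.

\medskip
\emph{Case 1: $d\le n-1$.} Choose $n-d$ of the vectors $\nabla_x\p_x^\alpha\p_t^jp_z$, $|\alpha|+2j=\kappa-1$, which are linearly independent at $z=z_*$. Let $B(z)$ be the matrix with these rows. It is continuous on $E$, by Proposition~\ref{P:cont}(i). It vanishes on $L_z$, and $\ker B(z_*)=L_{z_*}$. We claim that
\begin{equation}\label{wh}
B(z)(\hat x-x)=o(|\hat z-z|)\quad\text{uniformly on }E.
\end{equation}
Otherwise, in the notation of Lemma~\ref{L:dir}, there are pairs of points with $r_j\to0$ and $|B(z_j)\xi_j|\ge\ve>0$. Along a subsequence, both points converge to some $\bar z\in E$, and $(\xi_j,\theta_j)\to(\xi,\theta)$. Then $B(\bar z)\xi\ne0$, whereas $\xi\in L_{\bar z}$ by the lemma. This proves \eqref{wh}.

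Now let $J(x,t)=(x,\gamma(t))\in\R^n\times\R^{12}$, with $\gamma$ as in Lemma~\ref{L:snow}. The map $J$ is continuous, and the Euclidean distance between $J(\hat z)$ and $J(z)$ is at least $\frac12|\hat z-z|$. Hence $J$ is a homeomorphism of $E$ onto the compact set $J(E)$. By \eqref{wh}, the matrix field $J(z)\mapsto(B(z),0)$ satisfies the hypotheses of Theorem~\ref{T:whitney} on $J(E)$. We obtain a $C^1$ map $G(x,\eta)$ from $\R^n\times\R^{12}$ to $\R^{n-d}$ which vanishes on $J(E)$ and has $D_xG(J(z_*))=B(z_*)$.

Rotate $\R^n$ so that $L_{z_*}=\{x''=0\}$. Then $D_{x''}G(J(z_*))$ is invertible. By the implicit function theorem, near $J(z_*)$ the set $\{G=0\}$ is a $C^1$ graph $x''=h(x',\eta)$. Near $z_*$, the set $E$ is thus contained in the graph of
\[
g(x',t)=h(x',\gamma(t)),
\]
and both $g$ and $\nabla_{x'}g$ are continuous.

\medskip
\emph{Case 2: $d=n$.} Here $\bar p_{z_*}$ does not depend on $x$, so it is a nonzero multiple of $t^m$. After shrinking $\mathscr N$, we have $\p_t\bar p_z\not\equiv0$ for all $z\in E$. In Lemma~\ref{L:dir} this forces $\theta=0$, and the argument used for \eqref{wh} gives
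\[
\hat t-t=o\big(|\hat x-x|^2+|\hat t-t|\big)\quad\text{uniformly on }E.
\]
Theorem~\ref{T:whitney} therefore applies to $E\subset\R^{n+1}$, with the constant row $B=(0,\dots,0,1)$. It gives a $C^1$ function $G$ with $G=0$ and $\p_tG=1$ on $E$. Near $z_*$, the zero set of $G$ is a $C^1$ graph $t=g(x)$.
\end{proof}

\begin{rmrk}
By Remark~\ref{R:freq}, Theorem~\ref{T:main} contains \cite[Theorem~11.2]{BDGP}. For solutions satisfying \eqref{reg}, it also covers $\kappa=2$ with $2<\ell<4$. A separate result, \cite[Proposition~9.2]{BDGP}, shows that a singular point of frequency less than $\ell$ has even frequency. That statement is not part of the structure theorem, and we have neither used nor reproved it.
\end{rmrk}

\section{Appendix}\label{S:app}

For completeness, we prove the two elementary lemmas of Section~\ref{S:prelim}.

\begin{proof}[Proof of Lemma~\ref{L:spec}]
(i) Let $p\in\PP_j$. At $t=-1$, Euler's identity $X\cdot\nabla p+2tp_t=jp$ reads $Ap=jp$, with $A$ as in the proof of Lemma~\ref{L:flow}. We multiply by $\phi\in\V$ and integrate by parts, with a cut-off at infinity. There is no boundary term, since $\p_y^ap=0$. We obtain
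\begin{equation}\label{eig}
2\int\nabla p\cdot\nabla\phi\,d\mu=j\langle p,\phi\rangle.
\end{equation}
This gives the formula for $\E$ and, by symmetry, the orthogonality.

A polynomial $q(X)$ that is even in $y$ is the slice at $t=-1$ of the $a$-caloric polynomial $\sum_k\frac{(t+1)^k}{k!}\Delta_a^kq$, whose homogeneous components lie in the spaces $\PP_j$. It remains to see that such polynomials are dense. If $u\in L^2(\mu)$ is orthogonal to them, then all moments of the even reflection of $u\,d\mu$ vanish. The Fourier transform of this measure is entire, so it is identically zero, and $u=0$.

(ii) By \eqref{eig}, the components $u_-$, $u_0$, $u_+$ are orthogonal, and so are their gradients. Write $u_+=\sum_{j>\kappa}v_j$ with $v_j\in\PP_j$. Bessel's inequality for the orthogonal family $\nabla v_j$ and \eqref{eig} give
\[
2\int|\nabla u_+|^2d\mu\ge\sum_{j>\kappa}j\|v_j\|^2\ge(\kappa+1)\|u_+\|^2.
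\]
Thus $\E(u_+,u_+)\ge\|u_+\|^2$, while (i) gives $-\E(u_-,u_-)\ge\|u_-\|^2$. Since $\|v\|_1^2=\E(v,v)+(\kappa+1)\|v\|^2$, we conclude that
\[
\|u_+\|_1^2+\|u_-\|_1^2\le(\kappa+2)\big(\E(u_+,u_+)-\E(u_-,u_-)\big)=(\kappa+2)\,\E(u,u_+-u_-).
\]

(iii) For $0<y<1$, the Cauchy--Schwarz inequality gives
\[
u(x,0)^2\le2u(x,y)^2+\frac2{1-a}\int_0^1u_y(x,\eta)^2\eta^a\,d\eta.
\]
Multiply by $y^a$ and integrate over $B_R\times(0,1)$, where the Gaussian factor is bounded below.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:snow}]
We use the construction of \cite{As}. Define $\gamma=(\gamma_0,\dots,\gamma_5):\R\to\mathbb C^6$ by the uniformly convergent series
\[
\gamma_l(t)=\sum_{k\ge0,\ k\equiv l\ (\mathrm{mod}\ 6)}2^{-k/2}e^{i\pi2^kt}.
\]
Suppose that $2^{-k-1}<|t-s|\le2^{-k}$ with $k\ge0$, and let $l\equiv k\pmod6$. In $\gamma_l(t)-\gamma_l(s)$, the term of index $k$ has modulus at least $\sqrt2\cdot2^{-k/2}$. For $j\ge1$, the term of index $k+6j$ has modulus at most $2\cdot8^{-j}2^{-k/2}$. The term of index $k-6j$, if present, has modulus at most $\pi\,8^{-j}2^{-k/2}$. Hence
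\[
|\gamma(t)-\gamma(s)|\ge\Big(\sqrt2-\frac{2+\pi}7\Big)2^{-k/2}\ge\frac12|t-s|^{1/2}.\qedhere
\]
\end{proof}

\end{document}
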